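\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Rb}{\overline{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\eps}{\epsilon}
\begin{document}

\title{The Quantum $R$-matrices of the Elliptic Ruijsenaars--Schneider Model from Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the $R$-matrix quantization of the elliptic
Ruijsenaars--Schneider model due to Arutyunov, Chekhov and Frolov. Their
$R$-matrix is identified with the Shibukawa--Ueno operator written in a
Lagrange interpolation basis, and their twist $\Rb$ with the displacement of
one interpolation node. The compatibility equations, the twist to Felder's
matrix, the Ruijsenaars--Schneider representation of the $L$-operator algebra
and the equivalence of this algebra to $RLL=LLR$ with Belavin's matrix all
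follow from these two facts. The Yang--Baxter equation for arbitrary $N$ is
deduced from the scalar case $N=1$. The only analytic input is that an elliptic
function cannot have a single simple pole.
\end{abstract}

\section{Introduction}

The Lax matrix of the elliptic Ruijsenaars--Schneider (RS) model \cite{R} has a
quadratic Poisson bracket whose $r$-matrices depend on the coordinates of the
particles \cite{NKSR,Sur}. Arutyunov, Chekhov and Frolov (ACF) \cite{ACF}
quantized this bracket in the form
\[
R_{12}L_1\Rb_{21}L_2=L_2\Rb_{12}L_1R^F_{12},
\]
where $R^F$ is Felder's matrix \cite{Fel}. They found $R$ and $\Rb$, the system
of equations which makes the algebra consistent, and the representation
describing the RS model. They also proved that the algebra is gauge equivalent
to the relation $RLL=LLR$ with Belavin's matrix \cite{B}. The equations and the
representation are checked in \cite{ACF} one at a time by direct calculation,
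and the equivalence by a comparison of components. Algebras of this type were
studied further in \cite{NADR,AR}, and they have recently appeared in the
quantization of the elliptic spin RS model \cite{AH}.

The closest simplification known to us is due to Sechin and Zotov \cite{SZ},
who give two derivations of the Yang--Baxter equation for $R$. The first
requires the verification of an associative Yang--Baxter equation. The second
expresses $R$ and $\Rb$ through Belavin's matrix and the intertwining vectors,
as predicted in \cite{AR}. It takes as input the ACF twist formula, the
vertex--IRF correspondence \cite{JMO} and Hasegawa's factorization formula
\cite{H}. None of these is assumed below.

Our tool is the operator on functions of two variables introduced by Shibukawa
and Ueno \cite{SU}. Felder and Pasquier \cite{FP} obtained Belavin's matrix by
restricting it to theta functions. Shibukawa \cite{Sh} observed that evaluation
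at points turns it into the face weights, and derived in this way the
star--triangle relation, the vertex--IRF correspondence and the factorized
$L$-operators. We borrow both ideas. What we add is that the entries of $R$ and
$\Rb$ are residues of explicit products of Kronecker functions, so that the
whole ACF structure can be read off from two interpolation formulas. We also
give a proof of the Yang--Baxter equation for the Shibukawa--Ueno operator that
replaces the three-term theta identity by a reduction to $N=1$.

The plan is as follows. In the second section we state the ACF theorem, derive
the two formulas and prove the equations on the $R$-matrices. The third section
treats the $L$-operator algebra, and the fourth its relation to Belavin's
matrix. Appendix A identifies Belavin's matrix, and Appendix B treats the
classical limit. We do not repeat the cotangent bundle construction by which
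the classical matrices were found in \cite{ACF}, since the theorem does not
depend on it.

\section{Quantum $R$-matrices}

\subsection{The ACF theorem}

Let $\theta_0$ be the odd Jacobi theta function with zeros on
$\Lambda=\mathbb Z+\tau\mathbb Z$, normalized by $\theta_0'(0)=1$, and let
$\hbar\notin\Lambda$. Put
\begin{equation}\label{Phi}
\Phi(z,x)=\frac{\theta(z+x)}{\theta(z)\theta(x)}\,e^{\lambda(z)x},\qquad
\theta(x)=e^{\kappa x^2}\theta_0(x),
\end{equation}
where $\lambda$ is real-linear and $\lambda(\hbar)=0$. This covers both
versions of the theory in \cite{ACF}. The meromorphic version has $\kappa=0$
and $\lambda=0$. The double-periodic one has $\kappa=\ell(\hbar)/2\hbar$ and
$\lambda(z)=\ell(z)-2\kappa z$, where $\ell(z)=2\pi i(z-\bar z)/(\tau-\bar\tau)$.
We have $\Phi(-z,-x)=-\Phi(z,x)$ and $\Phi(\hbar,-\hbar)=0$. The symbol
$\Phi(z,0)$ is defined by $\Phi(z,x)=x^{-1}+\Phi(z,0)+O(x)$.

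The coordinates $q=(q_1,\dots,q_N)$ and the spectral parameters are taken in
general position, and $q_{ij}=q_i-q_j$. Let $v_k$ be the standard basis of
$\mathbb C^N$ and $v_{kl}=v_k\otimes v_l$. Let $P=\operatorname{diag}(e^{\hbar\partial/\partial q_k})$,
so that its $k$th entry replaces $q$ by $q+\hbar\eps_k$. In products of tensors,
$P_a$ denotes $P$ acting in the $a$th space. The ACF matrices are
\begin{align}
R(z,w)={}&\sum_{i,j}\Big[\Phi(\hbar,q_{ij})E_{ii}\otimes E_{jj}
+\Phi(z-w,q_{ij})E_{ij}\otimes E_{ji}\nonumber\\
&\qquad-\Phi(z+\hbar,q_{ij})E_{ij}\otimes E_{jj}
+\Phi(w,q_{ji})E_{ii}\otimes E_{ji}\Big],\label{R}\\
\Rb(z)={}&\sum_jB_j(z,q)\otimes E_{jj},\nonumber\\
\frac{B_j(z,q)}{\theta(\hbar)}={}&\sum_{i\ne j}\Big[\Phi(\hbar,q_{ij})E_{ii}
-\Phi(z+\hbar,q_{ij})E_{ij}\Big]-\Phi(z+\hbar,-\hbar)E_{jj}.\label{Rb}
\end{align}
Felder's matrix is given, for $k\neq l$, by
\begin{equation}\label{RF}
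R^F(u)v_{kl}=\Phi(\hbar,q_{lk})v_{kl}+\Phi(u,q_{lk})v_{lk},\qquad
R^F(u)v_{kk}=\Phi(u,\hbar)v_{kk}.
\end{equation}
It commutes with $P_1P_2$. In \cite{ACF} both $R$ and $R^F$ are divided by
$\sqrt{\wp(\hbar)-\wp(z-w)}$, and $\Rb$ is multiplied by a constant. Of the
equations below, this affects only the right-hand side of (\ref{unit}).

The theorem consists of four statements.

\medskip\noindent{\bf (A)} The matrices $R$ and $\Rb$ quantize the classical
matrices $r$ and $\bar r$ of Appendix B and satisfy
\begin{gather}
R_{12}(z,w)R_{21}(w,z)=\wp(\hbar)-\wp(z-w),\label{unit}\\
\begin{aligned}
&R_{12}(z_1,z_2)R_{13}(z_1-\hbar,z_3-\hbar)R_{23}(z_2,z_3)\\
&\qquad=R_{23}(z_2-\hbar,z_3-\hbar)R_{13}(z_1,z_3)R_{12}(z_1-\hbar,z_2-\hbar),
\end{aligned}\label{YB}\\
P_3^{-1}\Rb_{12}(z)P_3\,\Rb_{13}(z-\hbar)=P_2^{-1}\Rb_{13}(z)P_2\,\Rb_{12}(z-\hbar),\label{BB}\\
\begin{aligned}
&P_3^{-1}R_{12}(z,w)P_3\,\Rb_{13}(z-\hbar)\Rb_{23}(w)\\
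&\qquad=\Rb_{23}(w-\hbar)\Rb_{13}(z)R_{12}(z-\hbar,w-\hbar).
\end{aligned}\label{RBB}
\end{gather}

\noindent{\bf (B)} The matrix $\Rb$ twists $R$ into $R^F$ in two ways:
\begin{gather}
R^F_{12}(z-w)=\Rb_{21}(w)R_{12}(z,w)\Rb_{12}^{-1}(z),\label{tw}\\
R_{12}(z,w)\,P_1\Rb_{21}(w)P_1^{-1}=P_2\Rb_{12}(z)P_2^{-1}\,R^F_{12}(z-w).\label{tw2}
\end{gather}
Moreover, with $R^F_{ab}=R^F_{ab}(z_a-z_b)$,
\begin{gather}
P_1^{-1}R^F_{23}P_1\,R^F_{13}\,P_3^{-1}R^F_{12}P_3
=R^F_{12}\,P_2^{-1}R^F_{13}P_2\,R^F_{23},\label{GNF}\\
R^F_{12}\,P_2^{-1}\Rb_{31}(w)P_2\,\Rb_{32}(w-\hbar)
=P_1^{-1}\Rb_{32}(w)P_1\,\Rb_{31}(w-\hbar)\,R^F_{12}.\label{FBB}
\end{gather}

\noindent{\bf (C)} Consider the algebra generated by the meromorphic functions
$F$ of the differences $q_{ij}$ and by elements $L_{ij}(z)$, with the relations
\begin{gather}
L_{ij}(z)F(q)=F(q+\hbar\eps_j)L_{ij}(z),\label{LQ}\\
R_{12}(z,w)L_1(z)\Rb_{21}(w)L_2(w)=L_2(w)\Rb_{12}(z)L_1(z)R^F_{12}(z-w).\label{LL}
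\end{gather}
It is compatible, in the sense that the two ways of reversing a cubic monomial
in $L$ agree, and the traces $\tr L(z)$ commute. For every
$\gamma\notin\Lambda$ it is represented by the RS operator
\begin{equation}\label{LRS}
L_{ij}(z)=\Phi(z,q_{ij}+\gamma)\prod_{a\ne j}\Phi(\gamma,q_{aj})\;
e^{\hbar\partial/\partial q_j}.
\end{equation}

\noindent{\bf (D)} In the meromorphic version, a matrix $L$ obeying (\ref{LQ})
satisfies (\ref{LL}) if and only if its gauge transform $\hat L$, defined in
(\ref{Lhat}), satisfies the relation with Belavin's matrix
\begin{equation}\label{RLL}
R^B_{12}(z-w)\hat L_1(z)\hat L_2(w)=\hat L_2(w)\hat L_1(z)R^B_{12}(z-w).
\end{equation}

\subsection{Two interpolation formulas}

Say that a meromorphic function of $x$ has \emph{type} $z$ if the shifts by
$\Lambda$ multiply it by the same constants as $\Phi(z,-x)$. Thus $\Phi(z,a-x)$
has type $z$, $\Phi(z,x-a)$ has type $-z$, and types add under multiplication.
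Suppose $F$ has type $z\notin\Lambda$ and its only singularities modulo
$\Lambda$ are simple poles $c_k/(q_k-x)$. Then
\begin{equation}\label{int}
F(x)=\sum_kc_k\,\Phi(z,q_k-x).
\end{equation}
Indeed, the difference of the two sides divided by $\Phi(z,-x)$ is an elliptic
function with at most one simple pole. It is therefore constant, and it
vanishes at $x=0$.

Put $\Delta(q;x)=\prod_k\theta(q_k-x)$, and let $e(z,q;x)$ be the column with
the entire components
\[
e_i(z,q;x)=\Phi(z,q_i-x)\,\Delta(q;x).
\]
We omit $q$ when it is not shifted. These components form a Lagrange basis with
nodes $q_k$:
\begin{equation}\label{node}
e(z,q;q_k)=d_k(q)\,v_k,\qquad d_k(q)=\prod_{m\ne k}\theta(q_{mk}).
\end{equation}
In particular they are linearly independent. Hence two matrices independent of
$x$ are equal as soon as they agree on $e$, and the same holds for tensor
products of such columns in separate variables.

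The Shibukawa--Ueno operator is
\begin{equation}\label{S}
(S(u)G)(x,y)=\Phi(\hbar,x-y)\,G(x,y)+\Phi(u,y-x)\,G(y,x).
\end{equation}
On vector functions it acts componentwise, so it commutes with matrices
independent of $x,y$. It also commutes with multiplication by symmetric
functions and with simultaneous translations of $x$ and $y$. The two formulas
are
\begin{gather}
B_j(z,q)\,e(z,q;x)=e(z+\hbar,q-\hbar\eps_j;x),\label{I}\\
R(z,w)\,\big[e(z;x)\otimes e(w+\hbar;y)\big]
=S(z-w)\,\big[e(z+\hbar;x)\otimes e(w;y)\big].\label{II}
\end{gather}

To prove (\ref{I}), apply (\ref{int}) to the function
$\Phi(\hbar,x-q_j)\Phi(z+\hbar,q_i-\hbar\delta_{ij}-x)$ of type $z$. For
$i\ne j$ it has poles at $q_i$ and $q_j$, with coefficients $\Phi(\hbar,q_{ij})$
and $-\Phi(z+\hbar,q_{ij})$. For $i=j$ the pole at $q_j-\hbar$ is cancelled by
the zero of the first factor, and the coefficient at $q_j$ is
$-\Phi(z+\hbar,-\hbar)$. This is the $i$th row of (\ref{Rb}). Now multiply by
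$\theta(\hbar)\Delta(q;x)$ and use
$\theta(\hbar)\Phi(\hbar,x-q_j)\Delta(q;x)=\Delta(q-\hbar\eps_j;x)$.
Formula (\ref{I}) shows in passing that $\Rb$ is invertible.

To prove (\ref{II}), take $G=\Phi(z+\hbar,q_i-x)\Phi(w,q_j-y)$. In $x$, both
terms of $S(z-w)G$ have type $z$, and their poles at $x=y$ cancel. By
(\ref{int}),
\begin{align*}
S(z-w)G={}&\Phi(z,q_i-x)\cdot\Phi(\hbar,q_i-y)\Phi(w,q_j-y)\\
&+\Phi(z,q_j-x)\cdot\Phi(z-w,y-q_j)\Phi(z+\hbar,q_i-y).
\end{align*}
Both terms have type $w+\hbar$ in $y$, so we apply (\ref{int}) once more. For
$i\ne j$ the coefficient of $\Phi(z,q_k-x)\Phi(w+\hbar,q_l-y)$ is
\[
\begin{array}{c|cccc}
(k,l)&(i,j)&(i,i)&(j,i)&(j,j)\\ \hline
&\Phi(\hbar,q_{ij})&\Phi(w,q_{ji})&\Phi(z-w,q_{ij})&-\Phi(z+\hbar,q_{ij})
\end{array}
\]
and zero otherwise. For $i=j$ the double poles at $y=q_i$ cancel, leaving the
single coefficient $\Phi(\hbar,0)+\Phi(w,0)+\Phi(z-w,0)-\Phi(z+\hbar,0)$. In
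both cases this is the row $(i,j)$ of (\ref{R}). Multiplication by the
symmetric function $\Delta(q;x)\Delta(q;y)$ gives (\ref{II}).

\subsection{The twist}

Note that $P_3^{-1}Y_{12}(q)P_3=\sum_kY(q-\hbar\eps_k)\otimes E_{kk}$. The block
$(j,k)$ of the left-hand side of (\ref{BB}) is thus
$C_{jk}=B_j(z,q-\hbar\eps_k)B_k(z-\hbar,q)$, and that of the right-hand side is
$C_{kj}$. By (\ref{I}), both send $e(z-\hbar,q;x)$ to
$e(z+\hbar,q-\hbar\eps_j-\hbar\eps_k;x)$. This proves (\ref{BB}). It also proves
(\ref{FBB}), which says that $\sum E_{jj}\otimes E_{kk}\otimes C_{jk}$ commutes
with $R^F_{12}$, because $R^F$ mixes only $v_{jk}$ and $v_{kj}$.

Likewise, by (\ref{I}) and (\ref{II}), the $k$th block of either side of
(\ref{RBB}) sends $e(z-\hbar,q;x)\otimes e(w,q;y)$ to
\[
S(z-w)\big[e(z+\hbar,q-\hbar\eps_k;x)\otimes e(w,q-\hbar\eps_k;y)\big].
\]
This proves (\ref{RBB}).

We obtain (\ref{tw}) by evaluating at the nodes, as in \cite{Sh}. Put
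$n^\pm_{kl}=d_k(q)\,d_l(q\pm\hbar\eps_k)$. By the definition of $d_k$,
\begin{equation}\label{n}
n^+_{kl}=n^-_{lk}=\theta(\hbar)\Phi(\hbar,q_{kl})\,d_kd_l\qquad(k\ne l).
\end{equation}
Introduce the vectors with components
\[
X^{12}_{ij}=e_i(z,q;x)\,e_j(w,q-\hbar\eps_i;y),\qquad
X^{21}_{ij}=e_i(z,q-\hbar\eps_j;x)\,e_j(w,q;y).
\]
Formula (\ref{I}) says that
\[
X^{12}=\Rb_{21}(w-\hbar)\,e(z;x)\otimes e(w-\hbar;y),\quad
X^{21}=\Rb_{12}(z-\hbar)\,e(z-\hbar;x)\otimes e(w;y).
\]
Let $u=z-w$, and let $\tilde R$ be the right-hand side of (\ref{tw}) at the
point $(z-\hbar,w-\hbar)$. Then (\ref{II}) becomes
\begin{equation}\label{IRF}
\tilde R\,X^{21}=S(u)X^{12}.
\end{equation}
By (\ref{node}), $X^{21}(q_k-\hbar\delta_{kl},q_l)=n^-_{lk}v_{kl}$ and
$X^{12}(q_k,q_l-\hbar\delta_{kl})=n^-_{kl}v_{kl}$. Evaluating (\ref{IRF}) at
$(q_k-\hbar\delta_{kl},q_l)$ and using $\Phi(\hbar,-\hbar)=0$, we get
\[
\tilde Rv_{kl}=\Phi(\hbar,q_{kl})\frac{n^-_{kl}}{n^-_{lk}}\,v_{kl}
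+\Phi(u,q_{lk})v_{lk}\quad(k\ne l),\qquad
\tilde Rv_{kk}=\Phi(u,\hbar)v_{kk}.
\]
In view of (\ref{n}) this is (\ref{RF}). So $\tilde R=R^F(u)$, which proves
(\ref{tw}).

\subsection{Yang--Baxter equations}

Let $S_{ab}$ be $S(z_a-z_b)$ acting on the variables $x_a,x_b$, and put
\[
D=S_{23}S_{13}S_{12}-S_{12}S_{13}S_{23}.
\]
This operator does not depend on $N$ or $q$. Write
$[a,b,c]=e(a;x_1)\otimes e(b;x_2)\otimes e(c;x_3)$, and let $\mathcal Y$ be the
left-hand side of (\ref{YB}) minus the right-hand side. Apply (\ref{II}) three
times to each product. Since the matrices commute with the $S_{ab}$, the order
of the factors is reversed, and
\begin{equation}\label{YD}
\mathcal Y\,[z_1-\hbar,z_2,z_3+\hbar]=D\,[z_1+\hbar,z_2,z_3-\hbar].
\end{equation}
So (\ref{YB}) holds for all $N$ once we know that $D=0$.

We deduce $D=0$ from the case $N=1$. Expand $D$ in permutations of the
variables, writing $\sigma_{ab}$ for the transpositions. The terms without a
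transposition cancel. So do the terms containing $\sigma_{12}$ alone, since
$\Phi(\hbar,x_1-x_3)\Phi(\hbar,x_2-x_3)$ is symmetric in $x_1,x_2$, and in the
same way the terms containing $\sigma_{23}$ alone. Every other term is a
multiple of $\sigma_{13}$ or of a cyclic permutation. Hence
\begin{equation}\label{D}
DG=\alpha_0\,G(x_3,x_2,x_1)+\alpha_1\,G(x_2,x_3,x_1)+\alpha_2\,G(x_3,x_1,x_2),
\end{equation}
where the functions $\alpha_i$ do not depend on $G$.

For $N=1$ all matrices are numbers, and (\ref{tw}) reads
\begin{equation}\label{N1}
R(z,w)=\Phi(z-w,\hbar)\,\Rb(z)/\Rb(w).
\end{equation}
Both sides of (\ref{YB}) are then the same product, so $\mathcal Y=0$. By
(\ref{YD}), $D$ annihilates $F_1(x_1)F_2(x_2)F_3(x_3)$. Here $F_a(x)$ equals
$\theta(q_1+\zeta_a-x)$ up to a nowhere vanishing factor,
$(\zeta_1,\zeta_2,\zeta_3)=(z_1+\hbar,z_2,z_3-\hbar)$, and the node $q_1$ is
arbitrary. Fix a generic point $(x_1,x_2,x_3)$. If we choose $q_1$ so that
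$F_1(x_3)=0$, only the middle term of (\ref{D}) survives, and so $\alpha_1=0$.
If we choose it so that $F_3(x_1)=0$, only the last term survives, and so
$\alpha_2=0$. Then $\alpha_0=0$ as well. Thus $D=0$, and (\ref{YB}) is proved.

Unitarity reduces to $N=1$ in the same way. By (\ref{II}), the left-hand side
of (\ref{unit}) acts on $e(z+\hbar;x_1)\otimes e(w;x_2)$ as
$S_{21}(-u)S_{12}(u)$, where $u=z-w$. The terms of this operator containing one
transposition cancel because $\Phi(-u,-x)=-\Phi(u,x)$, so it is multiplication
by a function. By (\ref{N1}) that function is $\Phi(u,\hbar)\Phi(-u,\hbar)$,
which is the standard product form of $\wp(\hbar)-\wp(u)$.

Equation (\ref{GNF}), due to Felder, is another form of $D=0$; compare
\cite{Sh}. For an ordering $abc$ of $1,2,3$ put
\[
X^{abc}_{i_1i_2i_3}=e_{i_a}(z_a,q;x_a)\,e_{i_b}(z_b,q-\hbar\eps_{i_a};x_b)\,
e_{i_c}(z_c,q-\hbar\eps_{i_a}-\hbar\eps_{i_b};x_c).
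\]
Since $R^F_{ab}$ preserves $\eps_{i_a}+\eps_{i_b}$, relation (\ref{IRF}) gives
\[
R^F_{ab}X^{bac}=S_{ab}X^{abc},\qquad
P_c^{-1}R^F_{ab}P_c\,X^{cba}=S_{ab}X^{cab}.
\]
The two sides of (\ref{GNF}) therefore send $X^{321}$ to
$S_{12}S_{13}S_{23}X^{123}$ and $S_{23}S_{13}S_{12}X^{123}$. These are equal,
and the components of $X^{321}$ are linearly independent by (\ref{node}).

\section{Quantum $L$-operator algebra}

Throughout this section $u=z-w$ and
\[
M=L_1(z)\Rb_{21}(w)L_2(w),\qquad M'=L_2(w)\Rb_{12}(z)L_1(z).
\]
Relation (\ref{LL}) is then $RM=M'R^F$.

\subsection{The RS representation}

The $k$th column of (\ref{LRS}) is the vector $e$ evaluated at a translated
node:
\begin{equation}\label{col}
L(z)v_k=\frac{e(z,q;q_k-\gamma)}{d_k(q)}\,\Pi_k,\qquad
\Pi_k=\theta(\gamma)^{-N}e^{\lambda(\gamma)\sum_aq_{ak}}\,e^{\hbar\partial/\partial q_k}.
\end{equation}
All we need to know about the $\Pi_k$ is that they commute with each other and
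that $\Pi_k$ shifts $q$ by $\hbar\eps_k$. In particular (\ref{LQ}) holds.

We have $Mv_{kl}=L(z)v_k\otimes B_k(w)L(w)v_l$. By (\ref{I}), $B_k$ displaces
the $k$th node by $-\hbar$, and moving $\Pi_k$ to the right restores it. The
same applies to $M'$. Thus
\begin{align*}
Mv_{kl}&=\frac{e(z;q_k-\gamma)\otimes e(w+\hbar;q_l+\hbar\delta_{kl}-\gamma)}{n^+_{kl}}\,\Pi_k\Pi_l,\\
M'v_{kl}&=\frac{Z(q_k+\hbar\delta_{kl},q_l)}{n^+_{lk}}\,\Pi_k\Pi_l,
\end{align*}
where $Z(x,y)=e(z+\hbar;x-\gamma)\otimes e(w;y-\gamma)$. Since $S$ commutes
with translations, (\ref{II}) gives
\[
RMv_{kl}=\frac{(S(u)Z)(q_k,q_l+\hbar\delta_{kl})}{n^+_{kl}}\,\Pi_k\Pi_l .
\]
For $k=l$ the first term of (\ref{S}) vanishes, and this equals
$\Phi(u,\hbar)M'v_{kk}$. For $k\ne l$ it equals, by (\ref{n}),
\[
\Phi(\hbar,q_{lk})M'v_{kl}+\Phi(u,q_{lk})M'v_{lk}.
\]
As $\Pi_k\Pi_l$ commutes with $q_{lk}$, in both cases we have obtained
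$M'R^Fv_{kl}$. So (\ref{LRS}) satisfies (\ref{LL}).

The calculation also applies with $\gamma=0$ and
$\Pi_k=e^{\hbar\partial/\partial q_k}$, when the first formula in (\ref{col})
gives $L=P$. Thus $R_{12}P_1\Rb_{21}P_2=P_2\Rb_{12}P_1R^F_{12}$. Multiplying on
the right by $(P_1P_2)^{-1}$, which commutes with $R^F$, we obtain (\ref{tw2}).

\subsection{Compatibility and commuting traces}

The arguments of this subsection are those of \cite{ACF} in a shorter notation.
Consider the cubic monomials
\[
M_{abc}=L_a(z_a)\Rb_{ba}(z_b)\Rb_{ca}(z_c+\hbar)L_b(z_b)\Rb_{cb}(z_c)L_c(z_c).
\]
By (\ref{LQ}), $YL_a=L_aP_a^{-1}YP_a$ for any matrix of functions $Y$ acting in
the other spaces. Write $R_{ab}=R_{ab}(z_a,z_b)$ and
$R^+_{ab}=R_{ab}(z_a+\hbar,z_b+\hbar)$. Combining (\ref{LL}) first with
(\ref{FBB}) and then with (\ref{RBB}), we get the two exchange rules
\[
R_{ab}M_{abc}=M_{bac}\,P_c^{-1}R^F_{ab}P_c,\qquad
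R^+_{bc}M_{abc}=M_{acb}\,R^F_{bc}.
\]
The two ways of passing from $M_{123}$ to $M_{321}$ give
\begin{align*}
R_{23}R^+_{13}R_{12}\,M_{123}&=M_{321}\,P_1^{-1}R^F_{23}P_1\,R^F_{13}\,P_3^{-1}R^F_{12}P_3,\\
R^+_{12}R_{13}R^+_{23}\,M_{123}&=M_{321}\,R^F_{12}\,P_2^{-1}R^F_{13}P_2\,R^F_{23}.
\end{align*}
By (\ref{YB}) and (\ref{GNF}), these are the same relation.

Now let $L$ be any matrix obeying (\ref{LQ}). For a matrix $Y$ of operators and
a matrix $F$ of functions, let $Y\circ F$ be the product with the functions
written on the left:
\[
(Y\circ F)_{ab}=\sum_cF_{cb}Y_{ac},\qquad \Ad_FY=FY\circ F^{-1}.
\]
Since functions commute, $\Ad_F\Ad_{F'}=\Ad_{FF'}$ and $\tr\Ad_FY=\tr Y$. Put
\[
\tilde M=M\circ(P_1\Rb_{21}(w)P_1^{-1})^{-1},\qquad
\tilde M'=M'\circ(P_2\Rb_{12}(z)P_2^{-1})^{-1}.
\]
By (\ref{LQ}),
\begin{equation}\label{Mt}
\begin{aligned}
\tilde M&=\sum_{i,k}E_{ik}\otimes L_{ik}(z)\Ad_{B_k(w)}L(w),\\
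\tilde M'&=\sum_{j,l}L_{jl}(w)\Ad_{B_l(z)}L(z)\otimes E_{jl}.
\end{aligned}
\end{equation}
The column $(k,l)$ of $M'$ commutes with functions of $q_{kl}$, so
$M'R^F=M'\circ R^F$. Together with (\ref{tw2}) this shows that (\ref{LL}) is
equivalent to
\begin{equation}\label{AdR}
\Ad_{R(z,w)}\tilde M=\tilde M'.
\end{equation}
Taking the trace of (\ref{AdR}) and using (\ref{Mt}), we find
$\tr L(z)\tr L(w)=\tr L(w)\tr L(z)$. This completes the proof of (C).

\section{Relation to Belavin's $R$-matrix}

Here $\kappa=0$ and $\lambda=0$. Following \cite{FP}, we pass to a basis that
does not refer to the individual nodes. Let $\vartheta(x)$ be the column with
components
\[
\vartheta_a(x)=\sum_{n\in\frac N2-a+N\mathbb Z}
\exp2\pi i\Big[n\big(x+\tfrac12\big)+\frac{n^2\tau}{2N}\Big],\qquad a\in\mathbb Z/N.
\]
They are linearly independent and transform under $\Lambda$ like $\theta(x)^N$.
Put $|q|=\sum_kq_k$ and
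\[
t(z,q;x)=\vartheta\Big(\frac{z+|q|}N-x\Big).
\]
The components of $t/\Delta$ have type $z$, so (\ref{int}) gives $t=g\,e$ with
the invertible matrix
\begin{equation}\label{g}
g_{ak}(z,q)=\frac1{d_k(q)}\,\vartheta_a\Big(\frac{z+|q|}N-q_k\Big).
\end{equation}
Its columns are the intertwining vectors of \cite{JMO}, rescaled, and depend on
$q$ only through the $q_{ij}$. The gauge transformation of \cite{ACF} is
\begin{equation}\label{Lhat}
\hat L(z)=\Ad_{g(z)}L(z).
\end{equation}

Since $t$ depends on $z$ and $q$ only through $z+|q|$, formula (\ref{I}) yields
\begin{equation}\label{gB}
g(z,q)=g(z+\hbar,q-\hbar\eps_k)\,B_k(z,q).
\end{equation}
Next, the matrix
\begin{equation}\label{RB}
R^B=g_1(z+\hbar)\,g_2(w)\,R_{12}(z,w)\,g_1^{-1}(z)\,g_2^{-1}(w+\hbar)
\end{equation}
is the unique one that satisfies (\ref{II}) with $t$ in place of $e$. A change
of $q$, or a common shift of $z$ and $w$, merely translates $x$ and $y$ by the
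same amount. Hence $R^B$ depends on $z-w$ alone. In Appendix A we check that it
is Belavin's matrix. Formulas (\ref{gB}) and (\ref{RB}) were first obtained in
\cite{SZ}.

By (\ref{gB}), for every $k$ we have
$\hat L(w)=\Ad_{g(w+\hbar,q-\hbar\eps_k)}\Ad_{B_k(w)}L(w)$. Multiply this on the
left by $L_{ik}(z)$. Moving the entries of $g^{\pm1}$ through $L_{ik}(z)$
removes the shift of $q$. Comparison with (\ref{Mt}) gives the first of the
following formulas, and the second is obtained by exchanging the two spaces:
\[
\hat L_1(z)\hat L_2(w)=\Ad_{g_1(z)g_2(w+\hbar)}\tilde M,\qquad
\hat L_2(w)\hat L_1(z)=\Ad_{g_1(z+\hbar)g_2(w)}\tilde M'.
\]
Therefore, by (\ref{RB}),
\[
\Ad_{R^B}\big(\hat L_1(z)\hat L_2(w)\big)-\hat L_2(w)\hat L_1(z)
=\Ad_{g_1(z+\hbar)g_2(w)}\big(\Ad_R\tilde M-\tilde M'\big).
\]
The entries of $R^B$ are numbers, so on the left $\Ad$ is ordinary conjugation.
Thus (\ref{RLL}) is equivalent to (\ref{AdR}), and hence to (\ref{LL}). This
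proves (D).

As in \cite{ACF}, statement (D) makes the results of Hasegawa \cite{H}
available for $L$. For the RS operator, (\ref{col}) gives
\[
\hat L_{ab}(z)=\theta(\gamma)^{-N}\sum_k
g_{ak}(z+N\gamma,q)\,(g^{-1})_{kb}(z,q)\,e^{\hbar\partial/\partial q_k},
\]
which is his factorized $L$-operator up to a constant. He proved that the
coefficients of $\mu^j$ in ${:}\det(\hat L(z)-\mu){:}$ commute and are gauge
equivalent to the Ruijsenaars operators, where the colons place all shift
operators on the right. Inside the colons $\Ad_g$ is a conjugation, so the same
operators are generated by ${:}\det(L(z)-\mu){:}$. Hasegawa's theorem is used
only for this corollary.

\section{Conclusion}

We have derived the ACF quantization from formulas (\ref{I}) and (\ref{II}).
The matrices $R$, $R^F$ and $R^B$ describe the one operator $S$ in three bases,
$\Rb$ and $g$ are changes of basis, and the RS operator is built from a
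translation of $x$. The relations among them express the fact that changes of
basis compose and that $S$ is translation invariant.

Two questions seem natural. The $L$-operators of the spin model \cite{AH}
involve two different sets of coordinates. One may try to treat them as
transition matrices between two sets of nodes. It would also be interesting to
know whether the Yang--Baxter and reflection equations for other root systems
can be reduced to their scalar cases by the argument of Section 2.4.

\appendix
\section{Identification of $R^B$}

Let $Av_a=e^{2\pi ia/N}v_a$ and $Hv_a=v_{a+1}$. Belavin's matrix is the unique
entire function $\rho(u)$ that commutes with $A\otimes A$ and $H\otimes H$,
equals the permutation at $u=0$, and satisfies
\[
\rho(u+1)=-A_1^{-1}\rho(u)A_1,\qquad
\rho(u+\tau)=-e^{-2\pi i(u+\tau/2+\hbar/N)}H_1\rho(u)H_1^{-1};
\]
see \cite{B} and \cite[Section 2]{H}. We verify these properties for
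$\rho(u)=\theta(u)R^B(u)$, as is done in \cite{Sh}. The scalar factor
$\theta(u)$ plays no role in (\ref{RLL}).

At $|q|=0$, the relation defining $R^B$ is
\begin{multline}\label{defB}
R^B(z-w)\,\vartheta\big(\tfrac zN-x\big)\otimes\vartheta\big(\tfrac{w+\hbar}N-y\big)
=\Phi(\hbar,x-y)\,\vartheta\big(\tfrac{z+\hbar}N-x\big)\otimes\vartheta\big(\tfrac wN-y\big)\\
+\Phi(z-w,y-x)\,\vartheta\big(\tfrac{z+\hbar}N-y\big)\otimes\vartheta\big(\tfrac wN-x\big).
\end{multline}
For any given $z,w$ we can choose $N^2$ points $(x,y)$ with $x-y\notin\Lambda$
at which the vectors on the left form a basis. Solving for $R^B$ shows that
$\rho$ is entire. The residue of (\ref{defB}) at $z=w$ shows that $\rho(0)$ is
the permutation.

From the series for $\vartheta$,
\[
\vartheta\big(x+\tfrac1N\big)=-A^{-1}\vartheta(x),\qquad
\vartheta\big(x+\tfrac\tau N\big)=-e^{-2\pi ix-\pi i\tau/N}H\vartheta(x).
\]
Shifting both $z$ and $w$ in (\ref{defB}) by $1$, or both by $\tau$, shows that
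$R^B$ commutes with $A\otimes A$ and $H\otimes H$. Finally shift $z$ alone, and
use $\Phi(u+1,x)=\Phi(u,x)$ and $\Phi(u+\tau,x)=e^{-2\pi ix}\Phi(u,x)$. This
gives
\[
R^B(u+1)=A_1^{-1}R^B(u)A_1,\qquad
R^B(u+\tau)=e^{-2\pi i\hbar/N}H_1R^B(u)H_1^{-1}.
\]
Multiplication by $\theta$ yields the two remaining properties.

\section{The classical limit}

Put $\Phi(x)=\theta'(x)/\theta(x)$ and $\Phi(q_{ii})=0$. Let $\hbar\to0$, along
the real axis in the double-periodic version. Then
$\Phi(\hbar,q_{ij})=\hbar^{-1}+\Phi(q_{ij})+O(\hbar)$ for all $i,j$, and
$-\theta(\hbar)\Phi(z+\hbar,-\hbar)=1-\hbar\Phi(z,0)+O(\hbar^2)$. Hence
$\hbar R=1+\hbar r+O(\hbar^2)$ and $\Rb=1+\hbar\bar r+O(\hbar^2)$, where
\begin{align*}
\bar r(z)&=\sum_{i,j}\big[\Phi(q_{ij})E_{ii}-\Phi(z,q_{ij})E_{ij}\big]\otimes E_{jj},\\
r(z,w)&=\bar r(z)+\sum_{i,j}\big[\Phi(z-w,q_{ij})E_{ij}\otimes E_{ji}
+\Phi(w,q_{ji})E_{ii}\otimes E_{ji}\big].
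\end{align*}
These are the classical matrices of \cite{ACF}, as claimed in (A).

It is also shown in \cite{ACF} that, up to a scalar term,
\[
\mathbf r=r(z,w)-s(z)\otimes I+I\otimes s(w),\qquad
s(z)=\frac1N\sum_{i,j}\big[\Phi(q_{ij})E_{ii}-\Phi(z,q_{ij})E_{ij}\big],
\]
is an $N$-parameter solution of the classical Yang--Baxter equation. To recover
this, take first the meromorphic version. The operator
$\partial_z+N^{-1}\partial_x$ annihilates $t=g\,e$, so
$(\partial_z+N^{-1}\partial_x)e=-g^{-1}(\partial_zg)\,e$. At $x=q_k$ we have
$\partial_ze=0$ by (\ref{node}), and differentiating the definition of $e$ gives
$N^{-1}\partial_xe=d_k\,s(z)v_k$. Thus $s=-g^{-1}\partial_zg$. The expansion of
(\ref{RB}) is now $\hbar R^B=1+\hbar r^B+O(\hbar^2)$ with
\[
r^B(z-w)=g_1(z)g_2(w)\,\mathbf r\,g_1^{-1}(z)g_2^{-1}(w).
\]
Formula (\ref{YD}) with $t$ in place of $e$ shows that $R^B$ satisfies the
ordinary Yang--Baxter equation. So $r^B$ satisfies the classical one, and
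therefore so does its conjugate $\mathbf r$. For related classical gauge
transformations see \cite{HY,VZ}. Passing to the double-periodic version
conjugates $\mathbf r$ by $e^{\ell(z)Q}\otimes e^{\ell(w)Q}$, where
$Q=\operatorname{diag}(q_k)$, and adds a scalar. Neither operation affects the
equation.

\end{document}
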